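\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Global well-posedness of a time-fractional dilute polymer model\\
with and without center-of-mass diffusion}
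\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fokker--Planck system for subdiffusive FENE dumbbells, with a Riemann--Liouville time derivative and the full, noncorotational, drag term. For every order $\alpha\in(0,1)$ and arbitrarily large smooth periodic data, we prove that the two-dimensional system has a unique global solution, which is smooth in space. If the center-of-mass diffusion coefficient $\eps$ is positive, the body force is arbitrary. If $\eps=0$, it suffices that the force contains a nondegenerate finite-dimensional white noise, of arbitrarily small amplitude. As a consequence, global regularity holds without diffusion for an open and dense set of forces. In three dimensions the same noise yields global weak solutions for $\eps=0$. The proofs rest on two effects of the memory: the polymeric stress is of lower order than the viscous stress, and subdiffusive transport by a velocity that fluctuates in time is hypoelliptic.
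\end{abstract}

\noindent\textbf{Key words.} Navier--Stokes--Fokker--Planck system; FENE dumbbell; time-fractional PDE; global regularity; averaging lemma; regularization by noise

\smallskip
\noindent\textbf{MSC codes.} 35Q30, 35Q84, 35R11, 35B65, 60H50, 82D60

\section{Introduction}

The subject of this paper is the kinetic model for subdiffusive dilute polymer solutions proposed by Fritz, S\"uli and Wohlmuth \cite{FSW1}. It describes finitely extensible nonlinear elastic (FENE) dumbbells that are suspended in a Newtonian solvent and are repeatedly trapped for power-law distributed times. We ask whether the model determines a unique regular flow for all time when the dumbbells can be stretched by the solvent. We are particularly interested in the case when the center-of-mass diffusion coefficient $\eps$, which is extremely small in practice, is set to zero.

For the classical FENE model, corresponding to $\alpha=1$, global weak solutions were constructed by Barrett and S\"uli \cite{BS} for $\eps>0$ and by Masmoudi \cite{M13} for $\eps=0$; see \cite{LM} for the earlier corotational result. Large-data regularity in two dimensions is known for corotational drag \cite{LZZ,M08}, for rigid rods, whose stress is bounded \cite{CM}, and for some diffusive models \cite{CK,La}. For FENE dumbbells with full drag and $\eps=0$ it is, to our knowledge, open. In a strong flow the polymeric stress is as large as the velocity gradient, and nothing smooths it in space.

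For the time-fractional model, weak solutions were obtained in \cite{FSW1} for corotational drag, $\alpha>\frac12$ and $\eps>0$, and the full drag term was left as an open problem. The later paper \cite{FSW2} treats full drag with $\eps>0$ for a different, inequivalent, memory law of Caputo type, and proves uniqueness under additional regularity assumptions. The original model presents two obstacles. The density $\pt^{1-\alpha}\psi$ of mobile dumbbells is singular at $t=0$. Moreover, the entropy balance contains the stress of $\pt^{1-\alpha}\psi$, whereas the momentum equation contains that of $\psi$, so the cancellation behind the classical free-energy inequality is lost.

We treat the original model on the torus, with full drag and any $\alpha\in(0,1)$. In two dimensions we prove global existence, uniqueness and spatial smoothness for large data (Theorem~\ref{T1}). This holds for every force if $\eps>0$, and for every \emph{rough} force if $\eps=0$. An example of a rough force is an arbitrarily weak, spatially constant white noise. For $\alpha=1$ such a force is removed by a Galilean change of variables, so the same statement at $\alpha=1$ would be the open problem just mentioned. In three dimensions we prove that a strong solution can break down only if the velocity concentrates in $L^3$, and that global weak solutions exist for $\eps=0$ and rough forces (Theorem~\ref{T2}). The unforced problem with $\eps=0$ is not settled here.

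Our argument has two main ingredients. First, the stress is a fractional time integral of a quantity that is controlled in every $L^p$ by the velocity gradient. A Volterra inequality therefore replaces the missing free energy. The barrier functions used for this are of a type familiar for FENE springs; cf.\ \cite{JLL}. Second, for $\alpha<1$ the operator $\pt^\alpha+u\cdot\nabla_x$ gains spatial regularity when $u$ fluctuates in time. Time plays here the role of the velocity variable in the averaging lemmas of \cite{GLPS,Bou}, and the nondegeneracy condition is the H\"older roughness of Hairer and Pillai \cite{HP}. We turn this gain into an $L^\infty$ bound by comparing subsolutions with solutions and iterating over level sets, a strategy borrowed from kinetic Fokker--Planck equations \cite{PP,GIMV}.

Section~\ref{S2} states the model and defines rough forces. Section~\ref{S3} collects the tools from fractional calculus and parabolic theory. In Section~\ref{S4} we rescale the system so as to remove the singularity at $t=0$. The theorems are stated and proved in Section~\ref{S5}.

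\section{The time-fractional FENE system with full drag}\label{S2}

Let $\Omega=\mathbb T^d$ with $d\in\{2,3\}$, and let $D\subset\mathbb R^d$ be the open ball of radius $\sqrt b$ centered at the origin. The spring force and the normalized Maxwellian are
\[
F(q)=\frac{q}{\delta(q)},\qquad M(q)=c_b\,\delta(q)^{b/2},\qquad\text{where }\delta(q):=1-\frac{|q|^2}{b}.
\]
We consider the system derived in \cite[Section 2]{FSW1}, with the whole velocity gradient $\kappa:=\nabla_xu$ retained in the drag term and with a body force $\pt Z$:
\begin{equation}\label{model}
\begin{gathered}
\pt(u-Z)+(u\cdot\nabla_x)u-\nu\Delta_xu+\nabla_xp=\dv_x\tau,\qquad \dv_xu=0,\\
\pt\psi+u\cdot\nabla_x\phi+\dv_q(\kappa q\,\phi)=\eps\Delta_x\phi+\tfrac1{2\lambda}\dv_q(\nabla_q\phi+F\phi),\\
\phi=\pt^{1-\alpha}\psi,\qquad \tau=\gamma\int_DF(q)q^{\mathrm T}\psi\,dq .
\end{gathered}
\end{equation}
Here $\pt^{1-\alpha}$ is the Riemann--Liouville derivative, and the isotropic part of the Kramers stress is included in the pressure. We impose the no-flux condition on $\partial D$ and the initial conditions $u(0)=u^0$, $\psi(0)=\psi^0$.

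Let $\cZ$ be the space of divergence-free fields $Z\in C([0,T];C^\infty(\Omega)^d)$ with $Z(0)=0$. It carries the topology of uniform convergence of all spatial derivatives.

\begin{definition}\label{rough}
We call $Z\in\cZ$ \emph{rough} if, for every $\eta\in(0,\frac12)$, we have $Z\in C^{1/2-\eta}([0,T];C^1(\Omega)^d)$ and there are $c,h_0>0$ such that
\[
\operatorname*{osc}_{t\in I}\; e\cdot Z(t,x)\ge c\,|I|^{1/2+\eta}
\]
for all $x\in\Omega$, all unit vectors $e$, and all intervals $I\subset[0,T]$ with $|I|\le h_0$.
\end{definition}

Let $W$ be a Brownian motion in $\mathbb R^m$. By \cite[Theorem 1.1 and Definition 3]{HP}, almost surely the following holds for each $\eta>0$: there is a $c>0$ such that $\operatorname{osc}_I e\cdot W\ge c|I|^{1/2+\eta}$ for all unit vectors $e\in\mathbb R^m$ and all intervals $I\subset[0,T]$. It follows that
\begin{equation}\label{noise}
Z(t,x)=Z_0(t,x)+\sum_{i=1}^m e_i(x)W_i(t)
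\end{equation}
is almost surely rough, provided that $Z_0\in\cZ$ is Lipschitz in time with values in $C^1$, and that the smooth divergence-free fields $e_1,\dots,e_m$ span $\mathbb R^d$ at every point. The $e_i$ may be constant and arbitrarily small.

\section{Mathematical preliminaries}\label{S3}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $|\cdot|_m$ for that of $H^m(\Omega)$, also for functions with values in a Hilbert space. The space $\cX_t$ consists of the functions that lie in $L^\infty(0,t;H^m(\Omega))$ for every $m$. For an interval $I$ we put
\[
[f]_I^2:=\int_I\int_I\frac{\|f(t)-f(s)\|_2^2}{|t-s|^{1+\alpha}}\,ds\,dt .
\]

\subsection{A weighted fractional derivative}
Functions of time are extended by zero to $t<0$. Let $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ for $\beta>0$, and let $g_0$ be the Dirac mass at $0$. We abbreviate $g:=g_\alpha$, $k:=g_{1-\alpha}$ and $\mu:=-k'$, so that $k*g=1$ and $\mu(t)=c_\alpha t^{-1-\alpha}$. The space $L^2$ with weight $g(t)\,dt$ is denoted by $L^2_g$. Define
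\[
\cA f:=k*(gf),\qquad \cB f:=g^{-1}\big(g*(gf)\big).
\]
Since $k*g=1$, the value $\cA f(t)$ is an average of $f$ over $(0,t)$.

We say that $\cD w=G$ \emph{with initial value} $w^0$ if
\[
\pt\cA w=w^0g_0+gG\qquad\text{in the sense of distributions on }(-\infty,T).
\]
This is equivalent to $w=w^0+\cB G$. For real-valued functions, $\cD w\le G$ is defined in the same way. Suppose that $\cD e+E\le G$ with $e,E\ge0$ and initial value $e^0$. Convolving with $g$ and with $1$, and using $k\ge k(T)$, we find for almost every $t$ that
\begin{equation}\label{int}
e\le e^0+\cB G,\qquad k(T)\int_0^tge+\int_0^tgE\le e^0+\int_0^tgG .
\end{equation}
For $r>1/\alpha$, H\"older's inequality gives $|\cB G(t)|\le Ct^{\alpha-1/r}\|G\|_{L^r(0,t)}$. We insert this in \eqref{int}, take $r$-th powers and use Gronwall's lemma. For bounded $e\ge0$ the result is
\begin{equation}\label{gron}
\cD e\le a_1e+a_2\quad\Longrightarrow\quad \|e\|_{L^\infty(0,t)}\le C\big(e^0+\|a_2\|_{L^r(0,t)}\big)\exp\big(C\|a_1\|_{L^r(0,t)}^r\big).
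\end{equation}

The next lemma is a weighted form of the fundamental identity for fractional derivatives \cite{Z}.

\begin{lemma}[Chain inequality]\label{chain}
Let $V\subset H\subset V'$ be a Gelfand triple of Hilbert spaces. Let $\Phi:H\to\mathbb R$ be convex, with Lipschitz gradient and $\|\Phi'(w)\|_V\le C(1+\|w\|_V)$. Suppose that $w\in L^2_g(0,T;V)$ and $\cD w=G\in L^2_g(0,T;V')$, with initial value $w^0\in H$. Then
\[
\cD\Phi(w)+E\le\langle G,\Phi'(w)\rangle_V,\qquad E(t):=\frac1{g(t)}\int_0^t\mu(t-s)g(s)B(w(s),w(t))\,ds,
\]
with initial value $\Phi(w^0)$. Here $B(a,a'):=\Phi(a)-\Phi(a')-(\Phi'(a'),a-a')_H\ge0$. If $H=\mathbb R$ and $\Phi$ is nondecreasing, it suffices to assume that $\cD w\le G$.
\end{lemma}

\begin{proof}
We may assume that $\Phi(0)=0$. For bounded $C^1$ functions on $(-\infty,T)$ put
\[
\partial^\alpha f(t):=\int_{-\infty}^t\mu(t-s)(f(t)-f(s))\,ds .
\]
This operator annihilates constants, and it equals $\pt(k*f)$ if $f=0$ for $t<0$. Let $\omega_n$ be a standard mollifier supported in $[0,1/n]$, and set
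\[
\gamma_n:=\omega_n*g+\tfrac1n,\qquad w_n:=\frac{\omega_n*(gw)}{\gamma_n},\qquad G_n:=\frac{\omega_n*(gG)}{\gamma_n}.
\]
Then $\partial^\alpha\gamma_n=\omega_n$ and $\partial^\alpha(\gamma_nw_n)=\omega_nw^0+\gamma_nG_n$. Comparing the integrands, we obtain
\begin{align*}
&\partial^\alpha\big(\gamma_n\Phi(w_n)\big)(t)+\int_{-\infty}^t\mu(t-s)\gamma_n(s)B(w_n(s),w_n(t))\,ds\\
&\qquad=\langle\partial^\alpha(\gamma_nw_n),\Phi'(w_n)\rangle_V+\big(\Phi(w_n)-(\Phi'(w_n),w_n)_H\big)\partial^\alpha\gamma_n\\
&\qquad\le\omega_n\Phi(w^0)+\gamma_n\langle G_n,\Phi'(w_n)\rangle_V ,
\end{align*}
where the last step uses convexity. It remains valid if only $\cD w\le G$, provided that $\Phi'\ge0$.

By the Cauchy--Schwarz inequality, $\gamma_n\|w_n\|_V^2\le\omega_n*(g\|w\|_V^2)$, and the right-hand side converges in $L^1(0,T)$. Generalized dominated convergence gives $\sqrt{\gamma_n}w_n\to\sqrt g\,w$ in $L^2(0,T;V)$, and likewise $\sqrt{\gamma_n}G_n\to\sqrt g\,G$ in $L^2(0,T;V')$. Hence $\gamma_n\Phi(w_n)\to g\Phi(w)$ in $L^1(0,T)$, and $\sqrt{\gamma_n}\Phi'(w_n)\rightharpoonup\sqrt g\,\Phi'(w)$ in $L^2(0,T;V)$. We pass to the limit against nonnegative test functions, using Fatou's lemma for the term containing $B$.
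\end{proof}

\subsection{The Stokes kernel}
Let $K(t):=e^{\nu t\Delta}\mathbb P\dv$, where $\mathbb P$ is the Leray projection. Maximal regularity for the heat equation \cite{HiP} states that, for $1<a,p<\infty$ and $m\ge0$,
\begin{equation}\label{maxreg}
\|\nabla K*S\|_{L^a(0,t;W^{m,p})}\le C\|S\|_{L^a(0,t;W^{m,p})},\qquad t\le T .
\end{equation}
For $1<p<\infty$ and $p\le r\le\infty$ we also have the standard bounds
\begin{equation}\label{kernel}
\|K(t)\|_{L^p\to L^r}+t\|K'(t)\|_{L^p\to L^r}\le Ce^{-ct}t^{-\varkappa},\qquad \|K(t)\|_{L^p\to C^{1/2}}\le Ct^{-\frac34-\frac d{2p}},
\end{equation}
where $\varkappa:=\frac12+\frac d2(\frac1p-\frac1r)$. Write $\Delta_hS:=S-S(\cdot-h)$.

\begin{lemma}\label{time}
Let $\varkappa<1$, $0\le\theta_0<\frac12$ and $1\le a\le\infty$. If $\|\Delta_hS\|_{L^a(-\infty,t;L^p)}\le\Lambda h^{\theta_0}$ for all $h>0$, then $\|\Delta_h(K*S)\|_{L^a(-\infty,t;L^r)}\le C\Lambda h^{1-\varkappa+\theta_0}$.
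\end{lemma}

\begin{proof}
As $\int_0^\infty\Delta_hK=0$, we have $\Delta_h(K*S)=-\int_0^\infty\Delta_hK(s)\,\Delta_sS\,ds$. We use the bound on $K$ for $s<2h$ and the bound on $K'$ for $s>2h$.
\end{proof}

\section{Model revisited}\label{S4}

The total mass of $\phi$ is proportional to $g(t)$. We therefore divide $\phi$ by this factor as well as by the Maxwellian, and set
\[
\phi=gMw,\qquad \psi=k*\phi=M\cA w,\qquad w^0:=\psi^0/M,\qquad v:=u-Z .
\]
Let $\av f:=\int_DfM\,dq$. Let $\cH:=L^2_M(D)$, and let $\cV$ be the completion of $C^\infty(\overline D)$ in the norm $\av{f^2+|\nabla_qf|^2}^{1/2}$. For $b>2$ we have $1/\delta\in\cH$. The Fokker--Planck equation with its boundary condition becomes
\begin{equation}\label{FP}
\langle\cD w,\zeta\rangle_{\cV}+\av{(u\cdot\nabla_xw-\eps\Delta_xw)\zeta}+\tfrac1{2\lambda}\av{\nabla_qw\cdot\nabla_q\zeta}=\av{w\,\kappa q\cdot\nabla_q\zeta}\qquad\forall\,\zeta\in\cV,
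\end{equation}
with initial value $w^0$. The stress is
\begin{equation}\label{stress}
\tau=\cA\sigma,\qquad\sigma:=\gamma\av{wFq^{\mathrm T}},\qquad|\sigma|\le\gamma b\,y,\qquad y:=\av{|w|/\delta}\le C\|w\|_\cH .
\end{equation}
We introduce the scalar operator
\[
\cL f:=\cD f+\dv_x(uf)-\eps\Delta_xf .
\]
For $\zeta\in C^\infty(\overline D)$, integration by parts in \eqref{FP} gives the moment equation
\begin{equation}\label{moment}
\cL\av{w\zeta}=\big\langle w\big(\tfrac1{2\lambda}(\Delta_q\zeta-F\cdot\nabla_q\zeta)+\kappa q\cdot\nabla_q\zeta\big)\big\rangle ,
\end{equation}
with initial value $\av{w^0\zeta}$. Finally, we write the momentum equation as
\begin{equation}\label{NS}
v=e^{\nu t\Delta}u^0+K*S,\qquad S=\tau-u\otimes Ju+\nu\nabla Z ,
\end{equation}
where $\dv(u\otimes Ju)=(Ju\cdot\nabla)u$. For the system \eqref{model}, $J$ is the identity. To construct weak solutions we shall also allow $J$ to be a \emph{mollifier}, that is, convolution in $x$ with a smooth probability density.

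\section{Existence of strong and weak solutions}\label{S5}

We first specify the two notions of solution and the hypotheses.

\begin{definition}
A \emph{strong solution} on $[0,t]$ is a pair $(u,w)$ with $u\in\cX_t$ and
\[
w\in L^\infty(0,t;H^m(\Omega;\cH))\cap L^2_g(0,t;H^m(\Omega;\cV))\qquad\text{for all }m,
\]
that satisfies \eqref{FP} at every $x\in\Omega$, together with \eqref{stress} and \eqref{NS}.

A \emph{weak solution} on $[0,T]$ is a pair with $u\in L^\infty(0,T;L^2)\cap L^2_g(0,T;H^1)$, $w\ge0$, $\av w\in L^\infty((0,T)\times\Omega)$ and
\begin{equation}\label{entropy}
\int_0^Tg\int_\Omega\Big\langle w\log(1+w)+\frac{w}{\delta^2}+\frac{|\nabla_qw|^2}{1+w}\Big\rangle\,dx\,dt<\infty,
\end{equation}
that satisfies \eqref{stress}, \eqref{NS} and, for all $\zeta\in C^\infty(\overline D)$, \eqref{moment} in the sense of distributions.
\end{definition}

\begin{assumption}\label{A}
Let the following hold:
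\begin{itemize}
\item $\alpha\in(0,1)$, $b>4$, $\nu,\lambda,\gamma>0$, $\eps\ge0$ and $0<T<\infty$;
\item $u^0\in C^\infty(\Omega)^d$ is divergence-free, and $0\le w^0\in C^\infty(\Omega;\cH)$;
\item $Z\in\cZ$, and either $\eps>0$ or $Z$ is rough.
\end{itemize}
\end{assumption}

\begin{theorem}\label{T1}
Let Assumption~\ref{A} hold and let $d=2$. Then \eqref{model} has a unique strong solution on $[0,T]$. The density $\psi$ is nonnegative and its total mass is conserved.
\end{theorem}

\begin{theorem}\label{T2}
Let Assumption~\ref{A} hold and let $d=3$.
\begin{itemize}
\item[(a)] The system \eqref{model} has a unique maximal strong solution. Either it exists on $[0,T]$, or it breaks down at a time $T^*\le T$ and the family $\{|u(t)|^3\}_{t<T^*}$ is not uniformly integrable.
\item[(b)] If $\eps=0$, then \eqref{model} has a weak solution on $[0,T]$.
\end{itemize}
\end{theorem}

In particular, for $\eps=0$ both theorems apply almost surely to the force \eqref{noise}, with an exceptional null set that does not depend on the data or on $\alpha$. There is also a deterministic consequence.

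\begin{corollary}\label{C}
Let $d=2$ and $\eps=0$, and fix the other parameters and the initial data as in Assumption~\ref{A}. The set of $Z\in\cZ$ for which \eqref{model} has a strong solution on $[0,T]$ is open and dense in $\cZ$. In particular, it contains a dense set of fields that are smooth in both $t$ and $x$.
\end{corollary}

The proofs are divided into several lemmas. We construct local strong solutions and bound their velocity gradients in every $L^p$. We then prove the smoothing estimates, which upgrade these bounds to regularity. At the end we remove the mollifier to obtain weak solutions. Constants $C$ may depend on the data and parameters in Assumption~\ref{A}.

\subsection{Local solutions}
Neither $\eps>0$ nor the roughness of $Z$ is used in this subsection.

\begin{lemma}\label{linear}
Let $u\in\cX_t$ be divergence-free. Then \eqref{FP} has a unique solution $w$ with the regularity of a strong solution. It satisfies $w\ge0$ and, for $m\ge2$,
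\begin{equation}\label{tame}
\cD|w|_m^2+\tfrac1{2\lambda}|\nabla_qw|_m^2\le C(1+|\kappa|_2^2)|w|_m^2+C|\kappa|_m^2|w|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
We apply $\partial_x^\beta$ with $|\beta|\le m$ to \eqref{FP} and use Lemma~\ref{chain} with the squared norm. The leading transport term vanishes. The commutator $[\partial_x^\beta,u\cdot\nabla_x]w$ and the drag term consist of products $\partial^{\beta'}\kappa\,\partial^{\beta''}w$ with $|\beta'|+|\beta''|\le m$. Since $H^2\subset L^\infty$, Moser's inequality bounds their $L^2$ norms by $C(|\kappa|_2|w|_m+|\kappa|_m|w|_2)$. Young's inequality gives \eqref{tame}, and \eqref{gron} gives uniqueness.

For existence we use a Galerkin method, with trigonometric polynomials in $x$ and a basis of $\cV$ in $q$. The discrete problem has the form $w=w^0+\cB(A(\cdot)w)$ with a bounded matrix $A$. It is solved by Picard iteration, thanks to the bound on $\cB$ stated before \eqref{gron}. The projection commutes with $\partial_x$, so \eqref{tame} holds for the approximations. By \eqref{int} and \eqref{gron} they are bounded in the required spaces, and any weak limit is a solution.

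Finally, Lemma~\ref{chain} with $\Phi(w)=|w_-|_0^2$ gives $\cD|w_-|_0^2\le C|w_-|_0^2$ with zero initial value. Hence $w\ge0$.
\end{proof}

\begin{lemma}\label{scalar}
Let $u\in\cX_t$ be divergence-free, and let $f,R\in\cX_t$ be scalar.
\begin{itemize}
\item[(i)] If $\cL f\le R$ and $\Phi\in C^2(\mathbb R)$ is convex and nondecreasing, then $\cL\Phi(f)\le\Phi'(f)R$.
\item[(ii)] If $\cL f\le0$ with initial value $f^0\le0$, then $f\le0$.
\item[(iii)] The equation $\cL\varphi=R$ with zero initial value has a unique solution $\varphi=:\cG R\in\cX_t$.
\item[(iv)] If $\cL f=R$ with initial value $f^0$, then, with a constant independent of $u$,
\[
\|f\|_{L^2_gL^2}+[f]_{(0,t)}+\sqrt\eps\,\|\nabla f\|_{L^2_gL^2}\le C\big(\|f^0\|_2+\|R\|_{L^2_gL^2}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we apply Lemma~\ref{chain} at each $x$ and use $\Delta\Phi(f)\ge\Phi'(f)\Delta f$. As $f$ is bounded, the growth of $\Phi$ is irrelevant. For (ii) we take $\Phi(f)=f_+^3$, integrate over $\Omega$ and use \eqref{int}. Part (iii) is proved like Lemma~\ref{linear}. Part (iv) follows from \eqref{int} and Lemma~\ref{chain} with $\Phi=\|\cdot\|_2^2$, because then $\int_0^tgE\ge\frac12c_\alpha g(T)[f]_{(0,t)}^2$.
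\end{proof}

Fix $P>2/\alpha$, and let $\|S\|_{m,t}$ denote the norm of $L^P(0,t;H^m)$.

\begin{lemma}\label{local}
There is a $t_1>0$ such that a strong solution exists on $[0,t_1]$. The time $t_1$ and the norms of the solution there are controlled independently of $J$. Strong solutions are unique. If the maximal strong solution, defined for $t<T^*$, satisfies $\|S\|_{2,T^*}<\infty$, then it exists on $[0,T]$.
\end{lemma}

\begin{proof}
Given $S\in\cX_t$, define $v$ by the first equation in \eqref{NS}, put $u=v+Z$, and solve \eqref{FP}. Set $\cN S:=\tau-u\otimes Ju+\nu\nabla Z$. The map $\cN$ is causal, and its fixed points correspond to strong solutions. Since $P>2$, \eqref{maxreg} and \eqref{kernel} give
\[
\|u\|_{m+1,t}+\sup_{(0,t)}|u|_m\le C(1+\|S\|_{m,t}).
\]
We apply \eqref{gron} with $r=P/2$ to \eqref{tame}, first for $m=2$ and then for general $m$. Together with \eqref{stress} and Moser's inequality, this gives increasing functions $\Theta_m$, independent of $J$ and $t$, such that
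\begin{equation}\label{N1}
\sup_{(0,t)}\big(|w|_m+|\cN S|_m\big)\le\Theta_m(\|S\|_{2,t})\,(1+\|S\|_{m,t}),\qquad m\ge2 .
\end{equation}
They depend on $Z$ only through $\sup_t|Z|_{m+1}$.

For two inputs $S_1,S_2$ and two forces $Z_1,Z_2$, the computation leading to \eqref{tame} yields
\[
\cD|w_1-w_2|_2^2\le C(1+|\kappa_1|_2^2)|w_1-w_2|_2^2+C|u_1-u_2|_3^2|w_2|_3^2 .
\]
Hence
\begin{equation}\label{N2}
\sup_{(0,t)}|\cN_1S_1-\cN_2S_2|_2\le C\big(\|S_1-S_2\|_{2,t}+\sup_{(0,t)}|Z_1-Z_2|_3\big),
\end{equation}
where $C$ depends on $\|S_i\|_{3,t}$ and $\sup_t|Z_i|_4$. Gronwall's lemma now gives uniqueness.

Suppose that a fixed point is known on $(0,t_0)$, with $t_0\ge0$ and $\|S\|_{2,t_0}\le L-1$. Choose $h$ with $h^{1/P}\Theta_2(L)(1+L)\le1$. Extend $S$ by zero to a function $S_0$ on $(0,\min\{t_0+h,T\})$, and let $S_{n+1}:=\cN S_n$. All iterates agree on $(0,t_0)$, so \eqref{N1} gives $\|S_n\|_{2,t}\le L$ by induction.

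By \eqref{N1} again, $a_n(t):=\sup_{(0,t)}|S_n|_m^P$ satisfies $a_{n+1}\le C+C\int_0^ta_n$. Thus the iterates are bounded in every $H^m$. By \eqref{N2}, $b_n(t):=\sup_{(0,t)}|S_{n+1}-S_n|_2^P$ satisfies $b_{n+1}\le C\int_0^tb_n$, so $b_n\le C^{n+1}/n!$. The iterates therefore converge to a fixed point. Taking $t_0=0$ gives local existence. The last assertion follows because $h$ depends only on $L$.
\end{proof}

From now on $(u,w)$ is the maximal strong solution, and we may assume that $t_1<T^*$.

\subsection{Energy estimates}
Taking $\zeta=1$ in \eqref{moment} gives $\cL\av w=0$. Thus the total mass of $\psi$ is conserved and, by Lemma~\ref{scalar}(ii),
\begin{equation}\label{dens}
0\le\av w\le\varrho_*:=\max_\Omega\av{w^0}.
\end{equation}
The next lemma shows that the stress is of lower order than the velocity gradient.

\begin{lemma}\label{stresslem}
Let $p=2$ or $p\ge5$, and set $E_p(t):=\int_0^t\|\kappa\|_p^p$. For $t<T^*$ we have, independently of $J$,
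\begin{equation}\label{volterra}
\int_0^tg\|y\|_p^p\le C+CE_p(t),\qquad\int_0^t\|\tau\|_p^p\le C+C\,(k*E_p)(t).
\end{equation}
For $p=2$ the first bound also holds for $\int_0^tg\int_\Omega\av{w\delta^{-2}}$.
\end{lemma}

\begin{proof}
For $\eta\in(0,1)$ let $\zeta_1:=(\delta+\eta)^{-1}$ and $\zeta_0:=\log(2\zeta_1)\ge0$. For $i\in\{0,1\}$ we have $\nabla_q\zeta_i=\frac2b\zeta_1^{i+1}q$. Using $1/\delta\ge\zeta_1$, we find that
\[
\Delta_q\zeta_i-F\cdot\nabla_q\zeta_i\le\frac{2d}b\zeta_1^{i+1}-\frac{2|q|^2}b\Big(1-\frac{2(i+1)}b\Big)\zeta_1^{i+2}.
\]
As $b>4$, and $\zeta_1\le2$ where $|q|^2\le b/2$, the right-hand side is at most $C-c\zeta_1^{i+2}$. Also $|\kappa q\cdot\nabla_q\zeta_i|\le C|\kappa|\zeta_1^{i+1}$. By Young's inequality, \eqref{moment} and \eqref{dens},
\begin{equation}\label{barrier}
\cL\av{w\zeta_i}+c\av{w\zeta_1^{i+2}}\le C(1+|\kappa|^{i+2}).
\end{equation}
The constants and the initial values are bounded independently of $\eta$.

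For $p=2$ we take $i=0$, integrate over $\Omega$, use \eqref{int}, and let $\eta\to0$. We also use $y^2\le\varrho_*\av{w\delta^{-2}}$.

For $p\ge5$ we take $i=1$ and put $y_\eta:=\av{w\zeta_1}$. H\"older's inequality gives $y_\eta^3\le\varrho_*^2\av{w\zeta_1^3}$. By Lemma~\ref{scalar}(i) and Young's inequality,
\[
\cL(y_\eta^{p-2})+c\,y_\eta^p\le C(1+|\kappa|^p),
\]
and we integrate as before. In both cases
\[
\int_0^tg\|y\|_p^p\le C+C\int_0^tg\|\kappa\|_p^p\le C+Cg(t_1)E_p(t),
\]
because $\kappa$ is bounded on $(0,t_1)$. Finally, Jensen's inequality and \eqref{stress} give $\|\tau\|_p^p\le C\,k*(g\|y\|_p^p)$. Integrating in time proves the second bound.
\end{proof}

We shall use the following elementary fact. If $E\ge0$ is locally bounded on $[0,T^*)$ and $E\le C+Ck*E$, then $E$ is bounded. To see this, multiply by $e^{-\Lambda t}$ and take $\Lambda$ so large that $C\Lambda^{\alpha-1}\le\frac12$.

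\begin{lemma}\label{energy}
Independently of $J$, we have
\[
\sup_{t<T^*}\|u\|_2^2+\int_0^{T^*}g\Big(\|\kappa\|_2^2+\int_\Omega\av{w\delta^{-2}}\Big)+\int_0^{T^*}\|\tau\|_2^2\le C .
\]
If $d=2$ and $J$ is the identity, then $\{|u(t)|^2\}_{t<T^*}$ is uniformly integrable.
\end{lemma}

\begin{proof}
We test the momentum equation with $v$. The convective term reduces to $\int_\Omega(Ju\cdot\nabla)Z\cdot v$, so
\[
\frac d{dt}\|v\|_2^2+\nu\|\nabla v\|_2^2\le C(1+\|v\|_2^2+\|\tau\|_2^2).
\]
Gronwall's lemma and \eqref{volterra} give $\|v(t)\|_2^2+E_2(t)\le C+C(k*E_2)(t)$. Thus $E_2$ is bounded, and the estimate follows.

If $d=2$, Ladyzhenskaya's inequality gives $S\in L^2((0,T^*)\times\Omega)$. Hence $v\in L^2H^1$ and $\pt v\in L^2H^{-1}$, so that $u\in C([0,T^*];L^2)$. This implies uniform integrability.
\end{proof}

The smoothing estimates will require $v$ to be more regular in time than $Z$. For an interval $I_0$ and a norm $X$ on $I_0\times\Omega$, we express this by the condition
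\begin{equation}\label{V}
\|v\|_X\le\Lambda,\qquad\|v(\cdot+h,\cdot+z)-v\|_X\le\Lambda(|h|^\theta+|z|^{1/2})\quad\forall\,h,z,\qquad\text{with }\theta\in(\tfrac12,1].
\end{equation}
The difference is set to zero at times $t$ with $t+h\notin I_0$.

\begin{lemma}\label{Lp}
Suppose that $J$ is a mollifier or that $\{|u(t)|^d\}_{t<T^*}$ is uniformly integrable. Then $u$ is bounded on $(0,T^*)\times\Omega$, and $\kappa,y,S\in L^p((0,T^*)\times\Omega)$ for every $p<\infty$. If $Z$ is rough, then \eqref{V} holds on $I_0=(t_1/2,T^*)$ with $X=L^\infty$.
\end{lemma}

\begin{proof}
Let $p\ge5$. We claim that, for every $\eta>0$,
\[
\|u\otimes Ju\|_p\le\eta\|\kappa\|_p+C_\eta\qquad\text{for }t<T^* .
\]
If $J$ is a mollifier, then $Ju$ is bounded by Lemma~\ref{energy}, and the claim follows from $\|u\|_p\le\eta\|\kappa\|_p+C_\eta\|u\|_2$. Otherwise we apply the Gagliardo--Nirenberg inequality $\|f\|_{2p}^2\le C\|f\|_d(\|\nabla f\|_p+\|f\|_d)$ to $f=(|u|-L)_+$. By uniform integrability, $\|f\|_d$ is uniformly small for large $L$, and the claim follows again.

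For small $\eta$, the claim, \eqref{maxreg} and \eqref{volterra} give $E_p\le C+Ck*E_p$. Hence $\kappa$, $y$ and $S$ lie in every $L^p$, and $u$ is bounded by \eqref{kernel}.

Now let $Z$ be rough and put $\theta_0:=\min\{\frac14,\frac{1-\alpha}2\}$. In $\tau=k*(g\sigma)$, the part of $g\sigma$ supported in $(0,t_1/16)$ contributes a function that is Lipschitz on $[t_1/8,T^*)$. The other part lies in $L^a(0,T^*;L^p)$ for all $a,p<\infty$, and convolution with $k$ maps $L^a$ into $C^{1-\alpha-1/a}$. Therefore $\tau\in C^{\theta_0}([t_1/8,T^*);L^p)$, and $S\in L^\infty(0,T^*;L^p)$ for all $p<\infty$.

By \eqref{kernel}, $v$ is bounded in $C^{1/2}(\Omega)$. By Lemma~\ref{time} with exponent zero, $v$ is $\frac14$-H\"older continuous in time with values in $L^\infty$. Consequently $S\in C^{\theta_0}([t_1/8,T^*);L^p)$.

Choose a smooth $\chi$ with $\chi=0$ for $t\le t_1/8$ and $\chi=1$ for $t\ge t_1/4$. By Lemma~\ref{time}, $K*(\chi S)$ is H\"older continuous in time, with values in $L^\infty$ and exponent $\theta=\frac12-\frac d{2p}+\theta_0$. This exceeds $\frac12$ for large $p$. The remainder $e^{\nu t\Delta}u^0+K*((1-\chi)S)$ is Lipschitz on $I_0$.
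\end{proof}

\subsection{Smoothing by subdiffusive transport}
The following averaging lemma takes the place of center-of-mass diffusion. An oscillation with wave vector $\xi$ must be small at times when $\xi\cdot u\ne0$. Roughness provides such times in every short interval, and the fractional dissipation $[f]$ transfers the smallness to the whole interval.

\begin{lemma}[Averaging]\label{avg}
Let $Z$ be rough, and let $I_0\subset[0,T]$ be an interval with $|I_0|\ge t_1/2$. Let $(X,Y)$ be one of the pairs $(L^\infty_{t,x},L^2_{t,x})$ and $(L^1_tL^2_x,L^\infty_{t,x})$ on $I_0\times\Omega$. Suppose that $v$ satisfies \eqref{V} and that, with $u=Z+v$,
\[
\pt\Psi+\dv(uf)=R\qquad\text{in }I_0\times\Omega .
\]
Then there are $\theta_1>0$ and $C$, depending only on $\alpha,d,t_1,T,Z,\theta,\Lambda$, such that
\[
\|f(\cdot,\cdot+z)-f\|_{L^1_tL^2_x}\le C|z|^{\theta_1}\big(\|f\|_Y+[f]_{I_0}+\|\Psi\|_{L^2_{t,x}}+\|R\|_{L^2_{t,x}}\big)\qquad\forall\,z .
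\]
\end{lemma}

\begin{proof}
We may assume that the bracket equals $1$ and that $|z|$ is small. For both pairs we have $\|Af\|_{L^1L^2}\le C\|A\|_X$ for every function $A$. Fix $\eta\in(0,\alpha)$ with $\frac12+2\eta<\theta$.

\emph{Step 1: freezing the velocity.} Divide $I_0$ into intervals $I$ of equal length $h\in[\frac12|z|^{1/7},|z|^{1/7}]$. Put $\ell:=h^4$ and $N:=h^{-6}$. Choose smooth functions $\chi_j$, supported in balls $B_j=B_\ell(x_j)$ of bounded overlap, with $\sum_j\chi_j^2=1$ and $|\nabla\chi_j|\le C/\ell$. For $t\in I$ set
\[
U_j(t):=Z(t,x_j)+v_{I,j},\qquad v_{I,j}:=\text{the mean of $v$ over }I\times B_j .
\]
On $I\times B_j$ we have $|u-U_j|\le A$. Here $A(t,x)$ is $C\ell$ plus $C$ times the mean of $|v(t+h',x+z')-v(t,x)|$ over $|h'|<h$ and $|z'|<2\ell$. By \eqref{V}, $\|A\|_X\le C(h^\theta+\ell^{1/2})\le Ch^\theta$. The equation gives
\[
U_j\cdot\nabla(\chi_jf)=\dv\big((U_j-u)\chi_jf\big)+\chi_jR+fu\cdot\nabla\chi_j-\pt(\chi_j\Psi).
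\]
Let $c_{j\xi}(t)$ and $\Psi_{j\xi}(t)$ be the Fourier coefficients of $\chi_jf$ and $\chi_j\Psi$. For $|\xi|\ge N$ we divide by $i|\xi|$ and obtain
\begin{equation}\label{four}
a_{j\xi}\,c_{j\xi}=r_{j\xi}-\frac{\pt\Psi_{j\xi}}{i|\xi|},\qquad a_{j\xi}:=U_j\cdot\frac{\xi}{|\xi|}.
\end{equation}
Let $\|\cdot\|$ denote the $\ell^2$ norm over all $j$ and all $|\xi|\ge N$. By Plancherel's theorem,
\begin{equation}\label{rem}
\int_{I_0}\|r\|\,dt\le C\int_{I_0}\Big(\|Af\|_2+\frac{\|R\|_2}N+\frac{\|uf\|_2}{N\ell}\Big)dt\le Ch^\theta .
\end{equation}

\emph{Step 2: the nonresonant times.} Fix $I$, $j$ and $\xi$, and drop the indices. On $I$, the function $a$ differs from $Z(\cdot,x_j)\cdot\xi/|\xi|$ by a constant. We use Definition~\ref{rough} with $\eta/8$ in place of $\eta$. It shows that $a_*:=\max_I|a|\ge ch^{1/2+\eta/8}$, and that $a$ is H\"older continuous with exponent $\frac12-\frac\eta8$. As $(4+\eta)/(4-\eta)\le1+\eta$, there is an interval $I'\subset I$ of length $ch^{1+\eta}$ on which $a$ has one sign and $a_*/2\le|a|\le a_*$.

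Take $0\le\omega\in C_c^\infty(I')$ with $\int\omega=1$, $\omega\le C/|I'|$ and $|\omega'|\le C/|I'|^2$. Then $\omega a/\int\omega a$ is a probability density bounded by $Ch^{-1-\eta}$. Let $\bar c$ be the mean of $c_{j\xi}$ with respect to this density. Testing \eqref{four} with $\omega$ gives
\[
|\bar c|\le Ch^{-1/2-\eta}\Big(h^{-1-\eta}\int_I|r|\,dt+N^{-1}h^{-2-2\eta}\int_I|\Psi_{j\xi}|\,dt\Big).
\]
On the other hand, for $t\in I$, Jensen's inequality gives
\[
|c_{j\xi}(t)-\bar c|^2\le Ch^{\alpha-\eta}\int_I\frac{|c_{j\xi}(t)-c_{j\xi}(s)|^2}{|t-s|^{1+\alpha}}\,ds .
\]
We take the $\ell^2$ norm in $(j,\xi)$, using Minkowski's inequality in the first estimate. We then integrate over $I$ and sum over the intervals. By \eqref{rem},
\[
\int_{I_0}\|(c_{j\xi})\|\,dt\le C\big(h^{(\alpha-\eta)/2}+h^{\theta-1/2-2\eta}+h^{9/2-3\eta}\big).
\]
All three exponents are positive.

\emph{Step 3: conclusion.} At each time, $\|f(\cdot+z)-f\|_2^2=\sum_j\|\chi_j(f(\cdot+z)-f)\|_2^2$. We commute $\chi_j$ with the translation and split the frequencies at $N$. This gives
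\[
\|f(\cdot+z)-f\|_2\le C\|(c_{j\xi})\|+C|z|(N+\ell^{-1})\|f\|_2 .
\]
Since $|z|(N+\ell^{-1})\le Ch$ and $h\le|z|^{1/7}$, the lemma follows.
\end{proof}

\begin{lemma}[Bound for subsolutions]\label{krylov}
Suppose that $\eps>0$, or that $Z$ is rough and \eqref{V} holds on $(t_1/2,T^*)$ with $X=L^\infty$. There are $p_0<\infty$ and $C$, independent of $t\in(t_1,T^*)$, with the following property. If $f,R\in\cX_t$, $R\ge0$ and $\cL f\le R$ with initial value $f^0$, then
\[
\operatorname*{ess\,sup}_{(0,t)\times\Omega}f\le\|f^0\|_\infty+C\|R\|_{L^\infty((0,t_1)\times\Omega)}+C\|R\|_{L^{p_0}((t_1,t)\times\Omega)} .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{scalar}(ii),
\[
f\le\|f^0\|_\infty+\|R\|_{L^\infty((0,t_1)\times\Omega)}\,\cB1+\cG(R\,1_{(t_1,t)}),
\]
and $\cB1=g_{2\alpha}/g$ is bounded. It therefore suffices to bound $\varphi:=\cG R\ge0$ when $R=0$ on $(0,t_1)$. In that case $\varphi=0$ on $(0,t_1)$ as well. Let $I_0:=(t_1/2,t)$ and $Q:=I_0\times\Omega$. On $I_0$ the weight $g$ is Lipschitz, and it is bounded above and below.

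We first show that there is an $r>2$ such that
\begin{equation}\label{gain}
\|\cG R\|_{L^r(Q)}\le C\|R\|_{L^2(Q)}\qquad\text{whenever }R=0\text{ on }(0,t_1).
\end{equation}
Lemma~\ref{scalar}(iv) bounds $\varphi$ in $H^{\alpha/2}(I_0;L^2)\subset L^{2/(1-\alpha)}(I_0;L^2)$. If $\eps>0$, it also bounds $\varphi$ in $L^2(I_0;H^1)$. If $\eps=0$, we apply Lemma~\ref{avg} to
\[
\pt\cA\varphi+\dv(u\,g\varphi)=gR ,
\]
noting that $\|\cA\varphi\|_{L^2(Q)}\le C\|\varphi\|_{L^2(Q)}$ by Young's inequality. This bounds $\varphi$ in $L^1(I_0;H^{\theta_1/2})$. In both cases $\varphi$ is bounded in $L^1(I_0;L^{r_1})$ for some $r_1>2$. Interpolating with $L^{2/(1-\alpha)}(I_0;L^2)$, with a small weight on $L^1(I_0;L^{r_1})$, gives \eqref{gain}.

Now let $l\ge0$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,l]$ and $0\le\Phi'\le1$. Lemma~\ref{scalar} gives $0\le\Phi(\varphi)\le\cG(\Phi'(\varphi)R)$. We apply \eqref{gain} and let $\Phi\to(\cdot-l)_+$. With $\mathsf m(l):=|\{\varphi>l\}|$, we obtain for $l'>l$
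\[
(l'-l)\,\mathsf m(l')^{1/r}\le\|(\varphi-l)_+\|_{L^r(Q)}\le C\|R\|_{L^{p_0}(Q)}\,\mathsf m(l)^{1/2-1/p_0}.
\]
Choose $p_0$ with $r(\frac12-\frac1{p_0})>1$. Iterating along the levels $l_n=L(1-2^{-n})$, with $L$ a large multiple of $\|R\|_{L^{p_0}(Q)}$, gives $\mathsf m(L)=0$. This is Stampacchia's lemma \cite[Lemma II.B.1]{KS}.
\end{proof}

\subsection{Global strong solutions}

\begin{lemma}\label{global}
Let Assumption~\ref{A} hold. Suppose that $J$ is a mollifier or that $\{|u(t)|^d\}_{t<T^*}$ is uniformly integrable. Then the strong solution exists on $[0,T]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lp}, the hypothesis of Lemma~\ref{krylov} holds. For $j\in\{0,1,2\}$ put
\[
f_j(t,x):=\sum_{|\beta|\le j}\|\partial_x^\beta w(t,x)\|_\cH^2,\qquad Q_j(t):=\|f_j\|_{L^\infty((0,t)\times\Omega)} .
\]
We differentiate \eqref{FP} and apply Lemma~\ref{chain} at each fixed $x$, with the triple $\cV\subset\cH\subset\cV'$. The drag terms are absorbed by the dissipation in $q$. The commutators are sums of products of $\nabla^i\kappa$ with derivatives of $w$ of order at most $j-i$. Hence
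\begin{equation}\label{point}
\cL f_j\le C(1+|\kappa|^2)f_j+C\sum_{i=1}^j|\nabla^i\kappa|^2f_{j-i}.
\end{equation}
We prove by induction on $j$ that $Q_j$ is bounded on $(0,T^*)$ and that $\kappa\in L^p(0,T^*;W^{j,p})$ for all $p<\infty$. For $j=0$ the second statement is part of Lemma~\ref{Lp}.

Let $j\ge1$. Since $u$ is bounded, Moser's inequality and the induction hypothesis give $u\otimes Ju\in L^p(0,T^*;W^{j,p})$. By \eqref{stress}, $\|\tau(t)\|_{W^{j,\infty}}\le CQ_j(t)^{1/2}$. Thus \eqref{maxreg} yields, for $2\le p<\infty$,
\begin{equation}\label{kj}
\int_0^t\|\kappa\|_{W^{j,p}}^p\le C+C\int_0^tQ_j^{p/2}.
\end{equation}

For $j\ge0$ we now apply Lemma~\ref{krylov} to \eqref{point}. The right-hand side of \eqref{point} is bounded on $(0,t_1)$. The sum is empty if $j=0$. Otherwise its factors $f_{j-i}$ are bounded by the induction hypothesis, and we use \eqref{kj} with $p=2p_0$. We obtain
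\[
Q_j(t)^{p_0}\le C+C\int_0^t\big(1+\|\kappa\|_{2p_0}^{2p_0}\big)Q_j^{p_0}.
\]
The coefficient is integrable on $(0,T^*)$, so $Q_j$ is bounded by Gronwall's lemma. For $j\ge1$, \eqref{kj} then completes the induction step.

The case $j=2$ gives $\|S\|_{2,T^*}<\infty$, and Lemma~\ref{local} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}(a)]
Local existence and uniqueness were shown in Lemma~\ref{local}. Nonnegativity follows from Lemma~\ref{linear} and $\psi=M\cA w$, and conservation of mass was noted before \eqref{dens}. Theorem~\ref{T2}(a) is Lemma~\ref{global} with $J$ the identity. For $d=2$, the hypothesis of that lemma always holds by Lemma~\ref{energy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Fields that are smooth in time are dense in $\cZ$. Adding a small multiple of a typical Brownian path makes such a field rough. Density therefore follows from Theorem~\ref{T1}.

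Now suppose that $Z$ admits a strong solution on $[0,T]$, with flux $S$ as in \eqref{NS}. Let $S'$ be the flux of the maximal solution for a field $Z'$ with $\sup_t|Z-Z'|_4\le1$. As long as $\|S'-S\|_{2,t}\le1$, \eqref{N1} and Gronwall's lemma bound $S'$ in $L^\infty(0,t;H^3)$. Then \eqref{N2} and Gronwall's lemma give $\sup_{(0,t)}|S'-S|_2\le C\sup|Z'-Z|_3$. If $Z'$ is close enough to $Z$, a continuity argument shows that $\|S'-S\|_{2,t}\le1$ on the whole interval of existence. By Lemma~\ref{local}, that interval is $[0,T]$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Let $J_n$ be mollifiers converging to the identity. By Lemma~\ref{global} there are corresponding strong solutions $(u_n,w_n)$ on $[0,T]$. The bounds in Lemma~\ref{local}, Lemma~\ref{energy} and \eqref{dens} are uniform in $n$.

\emph{Step 1: weak limits.} We apply Lemma~\ref{chain} with $\Phi(w)=\int_\Omega\av{(1+w_+)\log(1+w_+)-w_+}\,dx$. By Young's inequality and \eqref{dens},
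\[
\cD\Phi(w_n)+\frac1{4\lambda}\int_\Omega\Big\langle\frac{|\nabla_qw_n|^2}{1+w_n}\Big\rangle\,dx\le C\|\kappa_n\|_2^2 .
\]
Together with \eqref{int} and Lemma~\ref{energy}, this bounds the integral in \eqref{entropy} uniformly in $n$. Along a subsequence we therefore have $w_n\rightharpoonup w$ in $L^1(gM\,dt\,dx\,dq)$, and $w$ satisfies \eqref{dens} and \eqref{entropy} by convexity.

The bound on $\av{w_n\delta^{-2}}$ excludes concentration at $\partial D$. Hence $\av{w_n\zeta}\rightharpoonup\av{w\zeta}$ in $L^2_gL^2$ whenever $|\zeta|\le C/\delta$, and in particular $\tau_n\rightharpoonup\tau$. Moreover, $u_n\rightharpoonup u$ in $L^2_gH^1$, and $S_n$ is bounded in $L^1L^2$ because $H^1\subset L^4$. The Aubin--Lions lemma, applied to $v_n$, gives $u_n\to u$ in $L^2L^2$. Thus the limit satisfies the momentum equation.

\emph{Step 2: regularity in time.} Lemma~\ref{time} with $a=1$, $p=r=2$ and exponent zero gives $\|\Delta_hv_n\|_{L^1L^2}\le Ch^{1/2}$. Interpolating with the energy bounds, we get
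\[
\|\Delta_hu_n\|_{L^2L^2}\le Ch^{1/4},\qquad\|\Delta_hu_n\|_{L^2L^4}\le Ch^{1/16}.
\]
Since $g\sigma_n$ is bounded in $L^1L^2$, we also have $\|\Delta_h\tau_n\|_{L^1L^2}\le Ch^{1-\alpha}$. Hence $\|\Delta_hS_n\|_{L^1L^2}\le Ch^{\theta_0}$ with $\theta_0=\min\{\frac1{16},1-\alpha\}$. By Lemma~\ref{time} again, and by the $L^2H^1$ bound, $v_n$ satisfies \eqref{V} uniformly in $n$, with $X=L^1_tL^2_x$ and $\theta=\frac12+\theta_0$.

\emph{Step 3: compactness of moments.} Let $\zeta\in C^\infty(\overline D)$ and $f_n:=\av{w_n\zeta}$. The functions $f_n$ are uniformly bounded. By \eqref{moment} they solve
\[
\pt\cA f_n+\dv(u_n\,gf_n)=gR_n,\qquad|R_n|\le C(1+y_n+|\kappa_n|),
\]
so $R_n$ is bounded in $L^2_gL^2$. Lemma~\ref{scalar}(iv) bounds $[f_n]_{(0,T)}$, which controls translations in time. Translations in space are controlled on $(t_1/2,T)$ by Lemma~\ref{avg} with $Y=L^\infty$, and on $(0,t_1)$ by Lemma~\ref{local}. By the Kolmogorov--Riesz theorem, $(f_n)$ is relatively compact in $L^1((0,T)\times\Omega)$. Being bounded, it converges to $\av{w\zeta}$ strongly in $L^2_gL^2$.

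The nonlinear terms in \eqref{moment} are $u_n\av{w_n\zeta}$ and $\sum_{i,j}(\kappa_n)_{ij}\av{w_nq_j\partial_{q_i}\zeta}$. Each is the product of a weakly convergent factor and a strongly convergent moment. We may therefore pass to the limit in \eqref{moment}, including its initial value.
\end{proof}

\section*{Conclusions and outlook}
We have shown that the subdiffusive FENE model with full drag is globally well-posed on the two-dimensional torus for every $\alpha\in(0,1)$, either with center-of-mass diffusion or with an arbitrarily weak rough force in its place. The same force yields global weak solutions without diffusion in three dimensions.

The smoothing mechanism depends on the traps being at rest while the fluid moves. It is absent for $\alpha=1$, and it fails across the streamlines of a steady flow. For this reason our method does not decide the case $\eps=0$, $Z=0$, although the proofs of Lemmas~\ref{energy} and \ref{Lp} still bound the velocity gradient in every $L^p$ when $d=2$. Domains with no-slip walls, where the forcing must degenerate, and springs with $b\le4$ also remain to be studied.

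\end{document}
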